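# On the First-Order Thresholds of Random Geometric Graphs on the Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random geometric graph $G(n,r)$ on the circle is known to obey the first-order zero-one law when $r$ is fixed. We characterise the sequences $r\to0$ for which the zero-one law holds, and those for which the convergence law holds. In particular, for $r=c\log n/n$ the convergence law holds for every $c>0$, whereas the zero-one law fails if and only if $1/c$ is an algebraic integer that is smaller than the real part of each of its other conjugates. This is a geometric counterpart of the Shelah–Spencer theorem. As an application, we show that all radii with $\log n/n\ll r\ll1$ have the same almost-sure theory, and that this theory is complete and decidable.

## 1. Introduction

*Logical limit laws.* A sequence of random graphs obeys the *convergence law* if the probability of every first-order sentence about adjacency has a limit. It obeys the *zero-one law* if all these limits are $0$ or $1$. For the binomial random graph with edge probability $n^{-a}$, $0<a<1$, Shelah and Spencer [SS88] proved that the zero-one law holds exactly when $a$ is irrational. Their theorem locates the exponents at which a first-order property can appear or disappear. The exceptional exponents behave badly: convergence can fail there, and a single sentence can have infinitely many of them [Spe01].

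*Random geometric graphs on the circle.* In Gilbert's model [Gil61], edges are determined by distances. The graph $G(n,r)$ consists of $n$ independent uniform points on a circle of circumference $1$, two of them being adjacent when their distance is less than $r$. McColm [McC96, McC99] began the logical study of this graph and proved the zero-one law for fixed $r$. At the sparse end, Haber, Mirabi and Shelah [HMS26] recently described, in every dimension, the limit laws for radii so small that all components have bounded size.

These results leave open the question that Shelah and Spencer answered for binomial graphs: where are the first-order thresholds? Put $\lambda=nr$. Isolated vertices disappear at $\lambda=\frac12\log n+O(1)$, and gaps longer than $r$ disappear at $\lambda=\log n+O(1)$. It turns out that the scale $\log n$ carries a dense set of further thresholds, and that they have an exact arithmetic description.

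*Contributions.* Call a real number $\alpha>0$ *admissible* if it is an algebraic integer and every other Galois conjugate $\alpha'$ satisfies $\operatorname{Re}\alpha'>\alpha$. Let $\mathcal A$ be the set of admissible numbers. For $\alpha\in\mathcal A$ and $k\in\mathbb N=\{0,1,\dots\}$, put
$$\mu_{\alpha,k}(n)=n\lambda^k e^{-\alpha\lambda}.$$
For an arbitrary sequence of positive radii $r=r(n)\to0$, we prove the following (Theorem 5.3 and its corollaries).

(i) The convergence law holds if and only if every $\mu_{\alpha,k}(n)$ has a limit in $[0,\infty]$.

(ii) The zero-one law holds if and only if every $\mu_{\alpha,k}(n)$ tends to $0$ or tends to $\infty$.

(iii) For $\lambda=c\log n$ the convergence law always holds, and the zero-one law holds if and only if $1/c\notin\mathcal A$. The exceptional values of $c$ are dense in $(0,\infty)$, but each sentence has only finitely many, and they lie in a finite set computable from the sentence.

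(iv) If $\lambda/\log n\to\infty$, the zero-one law holds. The almost-sure theory is then independent of $r$ and decidable.

The proof has two halves. In the first, we stack the consecutive strips of width $r$ around a vertex and read their points as a random word. Local properties become regular languages, and their probabilities decay at admissible rates.

In the second, we show that every pair $(\alpha,k)$ occurs. The obstacle is that the graph records the word only up to exchanges of letters from non-neighbouring strips. We therefore construct first-order languages that are invariant under these exchanges and still have an exactly prescribed growth rate.

*Related work.* The closest results are those of [McC99, HMS26]. Our classification includes the sparse thresholds of [HMS26] in dimension one, and the new content is the range in which $\lambda$ is at least of order $\log n$. We know of no earlier determination of the thresholds in that range. Dimension two behaves differently. On the Euclidean torus with a small fixed radius, Agarwal and Spencer refuted the zero-one law, and Haber, Hershko and Müller refuted the convergence law; see the account in [HMS26].

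Stacking translates metric first-order formulas over a bounded interval into formulas about order alone. It is due to Ouaknine, Rabinovich and Worrell [ORW09], and we use the version for discrete sets of events given by Ho, Ouaknine and Worrell [HOW19]. Similar foldings occur in work on scan statistics [HN75] and on model checking interval graphs [GHK+15]. Lynch [Lyn93] used finite-state methods to prove limit laws for random words.

Counting clusters by their first points is the usual declumping method of Poisson approximation [AGG89]. Our marker construction is in the tradition of Krieger's embedding theorem [Kri82]. Words up to commutation, and first-order definable linear extensions of their orders, come from trace theory [DR95, EM96].

## 2. Preliminaries

### 2.1. Random point sets

Throughout, $r\to0$, and $n$ may be restricted to any infinite set of integers. We abbreviate 'with probability tending to $1$' to *a.a.s.*, and write $f\asymp g$ if $f/g$ stays between two positive constants.

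*Rescaling.* We rescale the circle to circumference $L=1/r$. Then $L\to\infty$ and $\lambda=n/L$, and two points are adjacent when their distance is less than $1$. We write $\mathbb P$ for the law of $n$ uniform points, and $\mathbb P_\lambda$ for the law of a Poisson process of intensity $\lambda$ on the circle or the line.

**Lemma 2.1.** *Let $\mathcal E$ be an event determined by the points in a set $U$ of length at most $L/2$.*

*(a) $\mathbb P(\mathcal E)\le C_0\,\mathbb P_\lambda(\mathcal E)$ for an absolute constant $C_0$.*

*(b) If $U$ has bounded length and $\lambda=O(\log n)$, then $\mathbb P(\mathcal E)=(1+o(1))\mathbb P_\lambda(\mathcal E)+O(n^{-s})$ for every fixed $s$, uniformly in $U$ and $\mathcal E$.*

*Proof.* Let $q=|U|/L$. Given that $U$ contains $j$ points, the two laws agree on $U$. The ratio of the two probabilities of this condition is zero for $j>n$, and otherwise equals
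$$\frac{\Pr(\mathrm{Poi}(n-nq)=n-j)}{\Pr(\mathrm{Poi}(n)=n)}=\frac{n!}{(n-j)!\,n^j}(1-q)^{n-j}e^{nq}.$$
By Stirling's formula, the numerator on the left is $O(n^{-1/2})$ and the denominator is of order $n^{-1/2}$. This gives (a).

In (b) we have $nq=O(\log n)$, so the right side tends to $1$ uniformly for $j\le n^{1/4}$. Under either law, $U$ contains at least $j$ points with probability at most $(nq)^j/j!$. For $j=\lceil n^{1/4}\rceil$ this is $O(n^{-s})$. ∎

### 2.2. Logics

*Bounded formulas.* A locally finite set $X\subseteq\mathbb R$ is *generic* if no two of its points differ by an integer. We regard $X$ as a structure with the binary predicates $y-x<i$, for $i\in\mathbb Z$. These define both order and adjacency.

A first-order formula $\psi(x)$ in this signature is *bounded*, of integer *radius* $\rho\ge1$, if its quantifiers are restricted to $(x-\rho,x+\rho)$. A point satisfying it is a *$\psi$-point*. Bounded formulas are closed under Boolean operations, reflection, and quantification within a fixed distance of $x$.

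On the circle, we evaluate a bounded formula in the periodic lift to $\mathbb R$. Once $L$ is large, all the windows involved are almost surely generic. We assume genericity from now on.

*Local formulas.* A graph formula $\psi(x)$ is *$\rho$-local* if its quantifiers are restricted to vertices within graph distance $\rho$ of $x$. For large $L$, it can be read as a bounded formula of radius $\rho$.

**Theorem 2.2** ([Gai82]). *Every first-order graph sentence is equivalent to a Boolean combination of sentences of the form 'there are $s$ vertices, pairwise at graph distance greater than $2\rho$, that satisfy $\psi$', where $\psi$ is $\rho$-local.*

We call these *basic sentences*. We also use two textbook facts [Lib04]. A language of finite words that is first-order definable from the order and the letters is regular. Any two finite linear orders with at least $2^q$ elements satisfy the same sentences of quantifier rank $q$.

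### 2.3. Admissible numbers

A *Perron number* is a real algebraic integer $\beta\ge1$ whose other conjugates have modulus less than $\beta$.

**Theorem 2.3** ([Lin84]). *Every Perron number is the spectral radius of a primitive non-negative integer matrix.*

**Lemma 2.4.** *If $\alpha\in\mathcal A$, then $M-\alpha$ is a Perron number for all large integers $M$. The set $\mathcal A$ is countable and dense in $(0,\infty)$.*

*Proof.* For a conjugate $\alpha'\ne\alpha$, the inequality $|M-\alpha'|^2<(M-\alpha)^2$ is equivalent to $2M(\operatorname{Re}\alpha'-\alpha)>|\alpha'|^2-\alpha^2$. This holds for large $M$.

For density, note that every positive number $M-m^{1/j}$ with integers $M,m,j\ge1$ is admissible, and that the numbers $m^{1/j}$ are dense in $[1,\infty)$. ∎

For instance, the admissible rationals are the positive integers, and $2-\sqrt2$ is admissible while $\sqrt2$ is not.

## 3. Limit laws along settled sequences

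This section shows that the limits of the quantities $\mu_{\alpha,k}$ determine the limiting probability of every sentence. We first estimate the probability that a bounded formula holds somewhere in a unit interval. We then pass to the whole circle and apply Theorem 2.2.

### 3.1. The probability of a bounded formula

For a bounded formula $\psi$ and a Poisson process $X$ on the line, let
$$p_\psi(\lambda)=\mathbb P_\lambda\bigl([0,1)\text{ contains a }\psi\text{-point}\bigr),\qquad f_\psi(\lambda)=\mathbb P_\lambda\bigl(X\cup\{0\}\models\psi(0)\bigr).$$
By the Mecke formula [LP17], the expected number of $\psi$-points in $[0,1)$ is $\lambda f_\psi(\lambda)$.

*Stacking.* Divide a window $[x,x+N)$ into $N$ unit strips. Each of its points can be written as $x+(a-1)+t$, with *letter* $a\in\{1,\dots,N\}$ and *time* $t\in[0,1)$. The *stacked word* of the window lists the letters of its points in order of time.

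For points $y,z$ with letters $a,b$, we have $z-y<i$ if and only if either $b-a<i$, or $b-a=i$ and $z$ precedes $y$ in the word. Hence every first-order property of the window is a first-order property of its stacked word [ORW09, HOW19].

Under $\mathbb P_\lambda$, the stacked word has Poisson length with mean $N\lambda$ and independent uniform letters. A given word of length $m$ therefore has probability $e^{-N\lambda}\lambda^m/m!$. It follows that $p_\psi$ has the form
$$F(\lambda)=e^{-N\lambda}\sum_{m\ge0}a_m\frac{\lambda^m}{m!},\tag{1}$$
where $a_m$ counts the words of length $m$ in a regular language over $N$ letters. To see this, use the window $[-\rho,\rho+1)$, where $\rho$ is the radius of $\psi$. The function $f_\psi$ also has this form, since the added point $0$ merely supplies a fixed first letter.

**Example 3.1.** Let $\psi(x)$ say that for all points $y<z$ in $(x,x+1)$ there is a point in $(y+1,z+1)$. In terms of the stacked word of $[x,x+2)$ with its first letter removed, this forbids the factor $11$. The numbers $a_m$ are Fibonacci numbers, so $f_\psi(\lambda)\asymp e^{-\alpha\lambda}$ with $\alpha=2-\frac{1+\sqrt5}{2}$.

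**Lemma 3.2.** *If the language in (1) is non-empty, then $F(\lambda)\sim c\lambda^ke^{-\alpha\lambda}$ as $\lambda\to\infty$, for some $c>0$, $k\in\mathbb N$ and $\alpha\in\mathcal A\cup\{0\}$.*

*Proof.* Take a deterministic automaton for the language and delete the states that lie on no accepting run. Let $A$ be its matrix of transition counts and $\beta\le N$ its spectral radius. The function $g(\lambda)=\sum a_m\lambda^m/m!$ is a sum of entries of $e^{\lambda A}$. Hence
$$g(\lambda)=\sum_\gamma Q_\gamma(\lambda)e^{\gamma\lambda},$$
where $\gamma$ ranges over the eigenvalues of $A$ and the $Q_\gamma$ are polynomials. By Perron–Frobenius theory, $\beta$ is an eigenvalue. Every other eigenvalue has modulus at most $\beta$, and so has real part less than $\beta$.

We claim that $Q_\beta\neq0$. Every state lies on an accepting run, so for all states $i,j$ there is $s$ such that $(A^m)_{ij}\le a_{m+s}$ for all $m$. Thus each entry of $e^{\lambda A}$ is bounded by a derivative of $g$. If $Q_\beta$ were zero, all these entries would be $o(e^{\beta\lambda})$. This is impossible, because $e^{\beta\lambda}$ is an eigenvalue of $e^{\lambda A}$.

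The estimate follows with $\alpha=N-\beta$ and $k=\deg Q_\beta$, and $c>0$ because $F>0$. Finally, $\beta$ is an algebraic integer whose conjugates are all eigenvalues of $A$. So $\alpha$ is zero or admissible. ∎

*Leaders.* Let $\psi$ have radius $\rho$, and put $D=2\rho+2$. A *leader* is a $\psi$-point $x$ such that $(x-D,x)$ contains no $\psi$-point. Leaders are defined by a bounded formula $\psi^*$. They are more than $D$ apart, so a unit interval contains at most one, and
$$p_{\psi^*}(\lambda)=\lambda f_{\psi^*}(\lambda).\tag{2}$$

**Lemma 3.3.** $\dfrac{p_\psi(1-Dp_\psi)}{D+1}\le p_{\psi^*}\le p_\psi$.

*Proof.* The upper bound is immediate. Consider the event that $[0,1)$ contains a $\psi$-point and the event that $[-2D,-D)$ contains none. They depend on disjoint intervals, so both occur with probability at least $p_\psi(1-Dp_\psi)$. When they do, the first $\psi$-point in $[-D,1)$ is a leader. This interval is a union of $D+1$ unit intervals. ∎

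**Proposition 3.4.** *For every bounded formula $\psi$, either $p_\psi$ vanishes identically, or it is positive and continuous on $(0,\infty)$ and satisfies the following.*

*(a) As $\lambda\to0$, $p_\psi(\lambda)\sim c\lambda^{j+1}$ for some $c>0$ and $j\in\mathbb N$. Here $j+1$ is the least size of a generic set having a $\psi$-point.*

*(b) As $\lambda\to\infty$, either $p_\psi(\lambda)$ has a positive limit, or $p_\psi(\lambda)\sim c'\lambda^{k+1}e^{-\alpha\lambda}$ for some $c'>0$, $\alpha\in\mathcal A$ and $k\in\mathbb N$.*

*Proof.* Everything except (b) can be read from (1). Lemma 3.2 gives $p_\psi\sim c'\lambda^{i}e^{-\alpha\lambda}$. If $\alpha=0$, then $i=0$ because $p_\psi\le1$.

If $\alpha>0$, then $p_\psi\to0$, so $p_\psi\asymp\lambda f_{\psi^*}$ by Lemma 3.3 and (2). Applying Lemma 3.2 to $f_{\psi^*}$ shows that $i\ge1$. ∎

### 3.2. From a unit interval to the circle

**Proposition 3.5.** *Let $\psi$ have radius $\rho$, let $D=2\rho+2$, and suppose that $Lp_\psi(\lambda)\to\nu\in[0,\infty]$. The following hold under $\mathbb P$.*

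*(a) If $\nu=0$, then a.a.s. there is no $\psi$-point.*

*(b) If $\nu=\infty$, then for all fixed $s$ and $\Delta$ there are a.a.s. $s$ $\psi$-points pairwise more than $\Delta$ apart.*

*(c) If $0<\nu<\infty$, then a.a.s. the $\psi$-points form clusters of diameter at most $D$ that are more than $2D$ apart. The leaders are then the first points of the clusters.*

*(d) If $0<\nu<\infty$, let $\eta_1,\dots,\eta_m$ be mutually exclusive bounded formulas that imply $\psi^*$ and satisfy $Lp_{\eta_i}(\lambda)\to\nu_i$. Then the numbers of $\eta_i$-points converge jointly to independent Poisson variables with means $\nu_i$.*

*Proof.* (a) Cover the circle by $\lceil L\rceil$ unit arcs and apply Lemma 2.1(a) to each.

(b) Choose $\Theta(L)$ unit arcs, pairwise more than $\Delta+2\rho$ apart, whose $\rho$-neighbourhoods lie in one half of the circle. Under $\mathbb P_\lambda$, the number of these arcs containing a $\psi$-point is binomial with mean tending to infinity. It is therefore less than $s$ with probability $o(1)$. Lemma 2.1(a) transfers this bound to $\mathbb P$.

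(c) Use the cover from (a). Two $\psi$-points at a distance in $(D,2D]$ lie in arcs separated by a gap greater than $2\rho$ and at most $2D$. There are $O(L)$ such pairs of arcs. For each pair, both arcs contain $\psi$-points with probability at most $C_0p_\psi^2=O(L^{-2})$. So a.a.s. there are no two such points. Being at distance at most $D$ is then an equivalence relation on $\psi$-points, and its classes are the clusters.

(d) We first bound $\lambda$ and $L$. Since $p_\psi(\lambda)\to0$, every subsequence has a further subsequence with $\lambda\to0$ or $\lambda\to\infty$. By Proposition 3.4, in the first case $n\lambda^j\asymp1$ for some $j\ge1$. In the second, $\mu_{\alpha,k}\asymp1$ for some $\alpha,k$. Hence $\lambda=O(\log n)$ and $L=O(n^2)$.

Take $\lfloor L\rfloor$ consecutive disjoint unit arcs. The rest of the circle a.a.s. contains no $\psi$-point. Let $Y_i$ count the $\eta_i$-points in these arcs. Fix $j_1,\dots,j_m$ with sum $j\ge1$. Each arc contains at most one leader, so the factorial moment $\mathbb E\prod_i(Y_i)_{j_i}$ is a sum over $j$-tuples of distinct arcs. Each term is the probability that all arcs in the tuple contain leaders of the prescribed kinds.

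Let $\rho'$ be a common radius of the $\eta_i$. For $(1+o(1))L^j$ of the tuples, all gaps exceed $2\rho'$. By Lemma 2.1(b) and independence under $\mathbb P_\lambda$, their total contribution tends to $\prod_i\nu_i^{j_i}$.

There are $O(L^{j-1})$ other tuples. Leaders are more than $D$ apart, so such a tuple contributes only if all its gaps exceed $2\rho$. Its contribution is then at most $C_0p_\psi^j=O(L^{-j})$. The factorial moments therefore tend to $\prod_i\nu_i^{j_i}$, and the method of moments [JŁR00] gives the claim. ∎

### 3.3. Convergence

*Profiles.* A sequence of radii is *settled* if every $\mu_{\alpha,k}(n)$ has a limit $\bar\mu_{\alpha,k}\in[0,\infty]$. The family of these limits is its *profile*. There are three kinds of profile.

- *Saturated:* all the limits are infinite.
- *Dense:* some $\bar\mu_{\alpha,0}$ is finite. This forces $\lambda\to\infty$.
- *Sparse:* every $\bar\mu_{\alpha,0}$ is infinite, but some $\bar\mu_{\alpha,k}$ is finite. For this pair, $\lambda^k=\mu_{\alpha,k}/\mu_{\alpha,0}\to0$. Hence $\lambda\to0$, and $\bar\mu_{\alpha,k}=\lim n\lambda^k$ for all $\alpha$ and $k$.

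**Lemma 3.6.** *Along a settled sequence, $Lp_\psi(\lambda)$ has a limit in $[0,\infty]$ that depends only on $\psi$ and the profile. If the profile takes only the values $0$ and $\infty$, this limit is $0$ or $\infty$.*

*Proof.* We may assume that $p_\psi$ is positive, and we use the notation of Proposition 3.4. Recall that $L\lambda=n$.

For a sparse profile, $Lp_\psi\sim c\mu_{1,j}$. For a dense profile, either $Lp_\psi\asymp L\to\infty$ or $Lp_\psi\sim c'\mu_{\alpha,k}$.

Now consider a saturated profile. Up to a constant factor, $Lp_\psi$ is at least $\mu_{1,j}$ when $\lambda\le1$, and at least $L$ or $\mu_{\alpha,k}$ when $\lambda\ge1$. All these bounds tend to infinity. ∎

**Theorem 3.7.** *Along a settled sequence, the probability of every first-order graph sentence has a limit that depends only on the sentence and the profile. If the profile takes only the values $0$ and $\infty$, the zero-one law holds.*

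*Proof.* Write the sentence as a Boolean combination of basic sentences with parameters $(s_i,\rho_i,\psi_i)$. If $Lp_{\psi_i}\to0$, the $i$th basic sentence is a.a.s. false by Proposition 3.5(a). If $Lp_{\psi_i}\to\infty$, it is a.a.s. true by Proposition 3.5(b), since graph distance is at least distance on the circle. Call the remaining indices *critical*. By Lemma 3.6, this division of the indices depends only on the profile. We are done if there are no critical indices, which covers the second assertion.

Otherwise let $\psi$ be the disjunction of the critical $\psi_i$, with radius $\rho=\max_i\rho_i$. The limit of $Lp_\psi$ is finite and positive, so the $\psi$-points form clusters as in Proposition 3.5(c).

Give each leader $x$ a *type* $t=(t_i)$, indexed by the critical $i$. The entry $t_i$ is the largest number, up to $s_i$, of $\psi_i$-points in $[x,x+D)$ that are pairwise at graph distance greater than $2\rho_i$. There are finitely many types, and being a leader of type $t$ is expressed by a bounded formula. By Lemma 3.6 and Proposition 3.5(d), the numbers $Y_t$ of leaders of each type have a joint limit distribution that depends only on the profile.

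Distinct clusters are at graph distance greater than $2\rho$. So a.a.s. the $i$th basic sentence, for critical $i$, holds exactly when $\sum_t t_iY_t\ge s_i$. The theorem follows. ∎

## 4. Realisation of admissible exponents by graph sentences

This section constructs a sentence whose threshold is $\mu_{\alpha,k}\asymp1$, for any given $\alpha\in\mathcal A$ and $k\in\mathbb N$. We first describe what the graph retains of a stacked word, and build a suitable language. We then translate the language into a graph sentence and estimate its probability.

By Lemma 2.4, fix an integer $M\ge3$ such that $\beta=M-\alpha$ is a Perron number greater than $1$. All words in this section are over $\{1,\dots,M\}$.

### 4.1. Words up to commutation

*The graph of a word.* The ordered graph $H(w)$ has the positions of $w$ as vertices, ordered first by letter and then by position. Two distinct positions are adjacent if they carry the same letter, or if their letters differ by $1$ and the larger letter comes first in $w$. If $w$ is the stacked word of a window, then $H(w)$ is isomorphic to the graph on the points of that window, ordered from left to right.

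Two letters are *dependent* if they differ by at most $1$. For positions $p<q$ of $w$, write $p\prec q$ if there is a chain $p=p_0<\dots<p_j=q$ in which successive positions carry dependent letters.

A language is *closed* if, for each of its words, it also contains the words read along all linear extensions of $\prec$. These are the words obtained by repeatedly exchanging neighbouring letters that are not dependent. They all have the same ordered graph, up to isomorphism.

*Bricks.* A *brick* is a word $u$ ending in $1$ such that, in the word $1u$, the first position is $\prec$-least and the last is $\prec$-greatest. For example, suppose that $u$ ends in $1$ and successive letters of $1u$ are dependent. Then $\{u\}$ is a closed set of bricks, and we call $u$ a *walk*.

**Lemma 4.1.** *Unions and concatenations of closed sets of bricks are closed sets of bricks.*

*Proof.* Only concatenation needs an argument. Let $u,v$ be bricks. In both $uv$ and $1uv$, the last position of $u$ is $\prec$-above all earlier positions and $\prec$-below all later ones. Hence $uv$ is a brick. Moreover, every linear extension for $uv$ consists of a linear extension for $u$ followed by one for $v$. ∎

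### 4.2. A closed language with prescribed growth

The *projection* of a word is obtained by deleting all letters other than $1$ and $2$.

For every word $v$, the word $2\,3\cdots M\,v\,M\cdots2\,1$ is a brick. Indeed, in the word with a $1$ prepended, each position of $v$ has an equal letter in the ascending chain before it and in the descending chain after it. There are therefore at least $M^{\ell-2M+1}$ bricks of length $\ell\ge2M-1$ that contain the letter $2$.

Let $S$ be the set of all bricks of length $\ell$ that contain $2$. It is closed. Since $\beta<M$, we can fix $\ell$ so that
$$B:=|S|>\beta^\ell.$$

*Payloads.* The next lemma provides closed sets of any prescribed size, up to a bound that grows faster than $\beta^m$.

**Lemma 4.2.** *Let $m\ge B+4$ and $0\le c\le B^{(m-B-4)/\ell}$ be integers. There is a set $Z$ of exactly $c$ words of length $m$ such that:*

- *$Z1$ is a closed set of bricks;*
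- *every word of $Z$ begins and ends with $2$, and its projection has no factor $1^{2\ell}$.*

*Proof.* Put $J=\lfloor(m-B-4)/\ell\rfloor$. Since $c<B^{J+1}$, we can write $c=\sum_{j=0}^Jc_jB^j$ with $0\le c_j<B$. For $0\le j\le J$ and $0\le i<c_j$, let
$$Z^{(i,j)}=2^{\,i+1}\;1\;2^{\,m-j\ell-i-4}\;1\;S^j\;2,$$
where exponents denote repetition. The second exponent is at least $1$.

This set has $B^j$ words, all of length $m$. The lengths of the first two runs of $2$s determine $i$ and $j$, so these sets are disjoint. Their union $Z$ has $c$ words.

Each $Z^{(i,j)}1$ is the concatenation of a walk, $j$ copies of $S$, and the walk $21$. Lemma 4.1 gives the first property. The second holds because every word of $S$ has length $\ell$ and contains a $2$. ∎

*Markers.* By Theorem 2.3, choose a primitive non-negative integer matrix $A$ with spectral radius $\beta$. Take as *states* the pairs $(a,g)$, where $a$ is an index of $A$ and $0\le g\le k$, together with a start state. Number the states $1,\dots,d$ so that the start state is $d$ and the state $(1,k)$ is $1$.

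For an integer $b$, define a $d\times d$ matrix $T$ by
$$T_{d,(1,0)}=1,\qquad T_{(a,g),(a',g')}=(A^b)_{aa'}\quad\text{if }g'\in\{g,g+1\},$$
with all other entries zero. The entries of $T$ are $O(\beta^b)$, while $d$ is independent of $b$ and $B^{1/\ell}>\beta$. We can therefore fix $b$ so large that Lemma 4.2 provides, for all states $i,j$, a set $Z_{ij}$ of exactly $T_{ij}$ words of length $b-2\ell-i$.

A *marker* of state $i$ is a maximal run of $1$s of length $2\ell+i$. Let $\tau$ be the walk $2\,3\cdots M\,(M-1)\cdots2\,1$. Define $K$ to be the set of all words
$$1^{2\ell+i_0}\,z_1\,1^{2\ell+i_1}\,z_2\cdots z_t\,1^{2\ell+i_t}\,\tau\tag{3}$$
with $t\ge1$, $i_0=d$, $i_t=1$, and $z_j\in Z_{i_{j-1}i_j}$ for all $j$. Put $h=2\ell+d$.

**Proposition 4.3.** *The language $K$ has the following properties.*

*(a) It is closed. In each of its words, the first position is $\prec$-least and the last is $\prec$-greatest.*

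*(b) Each of its words begins with $1^h$, and this is the only occurrence of $1^h$ in the projection.*

*(c) It is first-order definable.*

*(d) The number $a_m$ of its words of length $m$ is $O(m^k\beta^m)$. Moreover, $a_m\asymp m^k\beta^m$ for large $m$ in one residue class modulo $b$.*

*Proof.* (a) After its first letter is removed, each word (3) is a concatenation of walks and members of the sets $Z_{ij}1$. By Lemma 4.1, $K=1K_0$ for a closed set of bricks $K_0$, and $K$ itself is closed.

(b) By Lemma 4.2, the markers displayed in (3) are exactly the maximal runs of $1$s longer than $2\ell$, both in the word and in its projection. Column $d$ of $T$ is zero, so the longest marker occurs only at the start.

(c) A word belongs to $K$ if and only if it starts with a marker of $d$, and every marker, say of state $i$, is followed by one of the following:

- a word of $Z_{ij}$ and then a marker of $j$, for some $j$;
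- the word $\tau$ and then the end of the word, provided that $i=1$.

The sets $Z_{ij}$ are finite, so this is a first-order condition.

(d) The words (3) with a given $t$ have length $bt+2\ell+2M-1$, and each has a unique such decomposition. Their number is
$$(T^t)_{d,1}=\binom{t-1}{k}\bigl(A^{b(t-1)}\bigr)_{11}.$$
As $A$ is primitive, this is of order $t^k\beta^{bt}$ for large $t$. ∎

### 4.3. The translation into graph sentences

*From words to ordered graphs.* We first allow the sentence to use the order of the vertices.

**Lemma 4.4.** *There is a first-order sentence $\theta_K$ that holds in a finite ordered graph if and only if the graph is isomorphic to $H(w)$ for some $w\in K$. Each such graph is connected and has diameter less than $2M$.*

*Proof.* Let $w\in K$, and let $V_i$ be the set of positions with letter $i$. Each $V_i$ is a clique, and the descending part of $\tau$ gives an edge between $V_i$ and $V_{i+1}$. This proves the last assertion.

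We now define a word inside $H(w)$ by first-order formulas that do not depend on $w$. Since the first position is $\prec$-least, the letters first occur in the order $1,\dots,M$. Hence $V_i$ consists of the least vertex outside $V_1\cup\dots\cup V_{i-1}$ together with its larger neighbours. So each $V_i$ is definable.

The relative position in $w$ of two vertices with dependent letters is also definable. It is given by the vertex order if the letters are equal, and by adjacency otherwise. A shortest chain witnessing $p\prec q$ uses each letter at most twice, so $\prec$ is definable.

Put $p\lhd q$ if $p\prec q$, or if $p,q$ are $\prec$-incomparable and $w_p<w_q$. Exactly one of $p\lhd q$ and $q\lhd p$ holds for distinct positions. To show that $\lhd$ is a linear order, suppose that $p\lhd q\lhd s\lhd p$.

- If none of the three pairs is $\prec$-comparable, then $w_p<w_q<w_s<w_p$, which is impossible.
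- If at least two pairs are comparable, transitivity of $\prec$ contradicts the direction of the third.
- Otherwise we may assume that $s\prec p$ is the only comparable pair, so that $w_p<w_q<w_s$. A chain from $s$ to $p$ passes through a position with letter $w_q$. This position is equal or comparable to $q$. Thus $s\prec q$ or $q\prec p$, a contradiction.

So $\lhd$ is a definable linear extension of $\prec$. The word $w'$ read along it lies in $K$, because $K$ is closed.

Let $\theta_K$ state that the defined sets $V_i$ partition the vertices, that the defined relation $\lhd$ is a linear order, that the resulting word $w'$ lies in $K$, and that the vertex order and the edges are those of $H(w')$. This is first-order by Proposition 4.3(c). We have shown that it holds in each $H(w)$ with $w\in K$, and the converse is part of its statement. ∎

*Removing the order.* An *umbrella order* of a graph is a linear order such that, whenever $u<v<w$ and $uw$ is an edge, $uv$ and $vw$ are edges too. The left-to-right order of points on a line is one. Two vertices are *twins* if they have the same closed neighbourhood.

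**Theorem 4.5** ([Rob71, DHH96]). *Any two umbrella orders of a finite connected graph agree up to reversal and permutations of twins.*

**Lemma 4.6.** *For every first-order sentence $\theta$ about ordered graphs and every $\Delta\in\mathbb N$, there is a first-order graph sentence $\theta^\flat$ with the following property. If $H$ is a finite connected graph of diameter at most $\Delta$ with an umbrella order $<$, then*
$$H\models\theta^\flat\iff (H,<)\models\theta\ \text{ or }\ (H,>)\models\theta.$$

*Proof.* Given a vertex $a$, let the *level* of a vertex be its distance from $a$. Let $N^-(u)$ and $N^+(u)$ be the sets of neighbours of $u$ on the previous and the next level. Put $u\sqsubseteq_a v$ if $u$ has smaller level than $v$, or if their levels agree and
$$N^-(u)\supseteq N^-(v),\qquad N^+(u)\subseteq N^+(v).$$
This is a preorder. It is first-order definable because levels are at most $\Delta$. Call $a$ *good* if the following first-order conditions hold:

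- the preorder is total, and equivalent vertices are twins;
- whenever $u\sqsubseteq_a v\sqsubseteq_a w$ are distinct and $uw$ is an edge, so are $uv$ and $vw$.

For good $a$, every linear order refining $\sqsubseteq_a$ is an umbrella order. All these orders give the same ordered graph $H_a$, up to isomorphism. By Theorem 4.5, $H_a$ is isomorphic to $(H,<)$ or $(H,>)$.

Both possibilities occur. Let $a$ be the $<$-least vertex, and let $u<v$. A shortest path from $a$ to $v$ visits $u$ or jumps over it, so the level of $u$ is at most that of $v$. If the levels agree, the umbrella property shows that $u,v$ are adjacent and satisfy the two inclusions above. Thus the levels are cliques and $<$ refines $\sqsubseteq_a$. Equivalent vertices are therefore twins, and the second condition is inherited from $<$. So $a$ is good and $H_a\cong(H,<)$. In the same way, the greatest vertex gives $(H,>)$.

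It remains to express $H_a\models\theta$. Let $q$ be the quantifier rank of $\theta$. Form the ordered quotient graph of the equivalence classes of $\sqsubseteq_a$, and label each class with its size truncated at $2^q$. This labelled quotient is first-order interpretable in $(H,a)$. The graph $H_a$ arises from it by replacing each class with an ordered clique.

If two labelled quotients agree on sentences of rank $q$, then so do the corresponding ordered graphs. In the Ehrenfeucht–Fraïssé game, Duplicator chooses a class by her strategy for the quotients, and then an element by her strategy for the two linear orders inside the matched classes. Hence $H_a\models\theta$ is expressed by a finite disjunction of rank-$q$ types of the labelled quotient. Let $\theta^\flat$ say that this disjunction holds for some good $a$. ∎

### 4.4. The probability of the pattern

Say that a point $x$ *starts a pattern* if some run of consecutive points beginning with $x$ induces an ordered graph isomorphic to $H(w)$, with $w\in K$. The definition mentions only order and adjacency, but it almost determines the stacked word.

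Let $K'\supseteq K$ consist of the words obtained from words of $K$ by inserting any number of letters $M$ anywhere after the last $M$.

**Lemma 4.7.** *If the stacked word of $[x,x+M)$ lies in $K$, then $x$ starts a pattern. If $x$ starts a pattern, then the pattern lies in $[x,x+M)$ and the stacked word of this window lies in $K'$.*

*Proof.* The first claim is immediate. For the second, take $x=0$. Let $x_p$ be the point corresponding to position $p$ of $w$, and put $t_p=x_p-(w_p-1)$. Consider positions $p<q$ with dependent letters.

- If $w_q=w_p$, then $x_p<x_q$.
- If $w_q=w_p+1$, then $x_q$ lies to the right of $x_p$ and is not adjacent to it. So $x_q>x_p+1$.
- If $w_q=w_p-1$, the two points are adjacent. So $x_p<x_q+1$.

In each case $t_p<t_q$. Hence $t_p$ increases along $\prec$.

The first position is $\prec$-least and has $t_p=0$. The last position is $\prec$-greatest and has letter $1$, so its point is adjacent to $0$. Therefore $0\le t_p<1$ for every $p$. In other words, $x_p$ has letter $w_p$ and time $t_p$ in the window $[0,M)$.

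The points of the pattern, read in order of time, thus spell a word along a linear extension of $\prec$. This word lies in $K$. Any other point of the window lies to the right of the whole pattern, so it contributes a letter $M$ after the last $M$ of that word. ∎

**Lemma 4.8.** *At most $h$ points of $[0,1)$ start a pattern.*

*Proof.* Let $x$ be the first such point, and let $y_1\in(x,x+1)$ be another. Let $y_1<\dots<y_h$ be consecutive points. The stacked word of $[y_1,y_1+M)$ begins with $1^h$, so there is no point in $(y_1+1,y_h+1)$.

Suppose that $y_h<x+1$. Then $y_1,\dots,y_h$ give a non-initial occurrence of $1^h$ in the projection of the stacked word of $[x,x+M)$. This contradicts Proposition 4.3(b), since $M\ge3$ and so $K$ and $K'$ have the same projections. Hence $y_1$ is among the last $h-1$ points of $(x,x+1)$. ∎

Combining these lemmas gives the required sentence.

**Theorem 4.9.** *For all $\alpha\in\mathcal A$ and $k\in\mathbb N$, there are a first-order graph sentence $\Phi_{\alpha,k}$ and a bounded formula $\chi$ such that:*

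*(a) for large $L$, $G(n,r)\models\Phi_{\alpha,k}$ if and only if there is a $\chi$-point;*

*(b) $p_\chi(\lambda)\asymp\lambda^{k+1}e^{-\alpha\lambda}$ as $\lambda\to\infty$.*

*Proof.* By Lemmas 4.4 and 4.7, '$x$ starts a pattern' is expressed by a bounded formula $\psi$. Let $\chi$ be the disjunction of $\psi$ and its reflection.

(a) Let $\theta$ say that some interval of the vertex order induces an ordered graph satisfying $\theta_K$. Apply Lemma 4.6 with $\Delta=4M$. Let $\Phi_{\alpha,k}$ say that the ball of graph radius $2M$ around some vertex satisfies $\theta^\flat$.

For large $L$, such a ball is a run of consecutive points. It induces a connected graph of diameter at most $4M$, and its geometric order is an umbrella order. So it satisfies $\theta^\flat$ exactly when it contains a pattern read in one of the two directions. By Lemma 4.4, every pattern is contained in such a ball.

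(b) Let $a_m$ and $a'_m$ count the words of length $m$ in $K$ and $K'$. Exactly $M-1$ letters follow the last $M$ in a word of $K$. Since $\beta>1$,
$$a'_m\le\sum_{j=0}^{m}\binom{j+M-1}{M-1}a_{m-j}=O(m^k\beta^m).$$
All these words begin with $1$, which is the letter of the point added at $0$. Lemma 4.7 therefore gives
$$e^{-M\lambda}\sum_m a_{m+1}\frac{\lambda^m}{m!}\;\le\;f_\psi(\lambda)\;\le\;e^{-M\lambda}\sum_m a'_{m+1}\frac{\lambda^m}{m!}.$$

Let $Y$ be Poisson with mean $\beta\lambda$. As $M-\beta=\alpha$, the two bounds equal
$$e^{-\alpha\lambda}\,\mathbb E\bigl[a_{Y+1}\beta^{-Y}\bigr]\qquad\text{and}\qquad e^{-\alpha\lambda}\,\mathbb E\bigl[a'_{Y+1}\beta^{-Y}\bigr].$$
The second expectation is $O(\mathbb E(Y+1)^k)=O(\lambda^k)$. As $\lambda\to\infty$, the variable $Y$ exceeds $\lambda$ with probability tending to $1$, and lies in any given residue class modulo $b$ with probability tending to $1/b$. By Proposition 4.3(d), the first expectation is at least a constant multiple of $\lambda^k$. Thus $f_\psi\asymp\lambda^ke^{-\alpha\lambda}$.

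Lemma 4.8 and the Mecke formula give $\lambda f_\psi/h\le p_\psi\le\lambda f_\psi$. By symmetry, $p_\psi\le p_\chi\le2p_\psi$. ∎

## 5. Classification of the limit laws

We now show that the limiting probabilities of sentences determine the profile. Together with Theorem 3.7, this yields the classification.

### 5.1. Recovering the profile

For $k\ge1$, let $\Psi_k$ say that there is a clique on $k+1$ vertices.

**Lemma 5.1.** *There are positive constants $c_k$ and $c_{\alpha,k}$ such that the following hold along every settled sequence.*

*(a) If the profile is sparse, then $\mathbb P(\Psi_k)\to1-\exp(-c_k\bar\mu_{1,k})$.*

*(b) If it is saturated, then $\mathbb P(\Psi_k)\to1$ and $\mathbb P(\Phi_{\alpha,k})\to1$.*

*(c) If it is dense, then $\mathbb P(\Psi_k)\to1$ and $\mathbb P(\Phi_{\alpha,k})\to1-\exp(-c_{\alpha,k}\bar\mu_{\alpha,k})$.*

*Proof.* We begin with (c). Since $\lambda\to\infty$, the cliques exist by the pigeonhole principle. Take $\chi$ from Theorem 4.9. By Lemma 3.3, $p_{\chi^*}\asymp p_\chi$. Proposition 3.4 then gives $p_{\chi^*}\sim c_{\alpha,k}\lambda^{k+1}e^{-\alpha\lambda}$ for some $c_{\alpha,k}>0$. Thus
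$$Lp_\chi\asymp\mu_{\alpha,k},\qquad Lp_{\chi^*}\to c_{\alpha,k}\bar\mu_{\alpha,k}.$$
If $\bar\mu_{\alpha,k}$ is $0$ or $\infty$, apply Proposition 3.5(a) or (b). Otherwise, by parts (c) and (d), there is a.a.s. a $\chi$-point exactly when there is a leader, and the number of leaders is asymptotically Poisson with mean $c_{\alpha,k}\bar\mu_{\alpha,k}$.

For (a), use the same argument with the formula '$x$ lies in a clique on $k+1$ vertices'. Its function $p$ is of order $\lambda^{k+1}$ as $\lambda\to0$, by Proposition 3.4(a).

For (b), the proof of Lemma 3.6 shows that $Lp\to\infty$ for both formulas. Proposition 3.5(b) applies. ∎

**Proposition 5.2.** *If two settled sequences give every sentence the same limiting probability, they have the same profile.*

*Proof.* By Lemma 5.1, the profile is sparse exactly when some $\Psi_k$ has limiting probability less than $1$. In that case the limits for the $\Psi_k$ determine the profile.

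Otherwise, the profile is dense exactly when some $\Phi_{\alpha,k}$ has limiting probability less than $1$. In that case the limits for the $\Phi_{\alpha,k}$ determine it. The only remaining profile is the saturated one. ∎

### 5.2. The main theorem

**Theorem 5.3.** *Let $r=r(n)\to0$ be positive, and let $\lambda=nr$.*

*(a) $G(n,r)$ obeys the convergence law if and only if $n\lambda^ke^{-\alpha\lambda}$ has a limit in $[0,\infty]$ for all $\alpha\in\mathcal A$ and $k\in\mathbb N$.*

*(b) $G(n,r)$ obeys the zero-one law if and only if all these limits exist and belong to $\{0,\infty\}$.*

*Proof.* Both conditions are sufficient by Theorem 3.7.

Suppose that some $\mu_{\alpha,k}(n)$ has two distinct limit points in $[0,\infty]$. Since $\mathcal A\times\mathbb N$ is countable, a diagonal argument gives two settled subsequences with different profiles. By Proposition 5.2, the convergence law fails.

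Suppose instead that the sequence is settled and some $\bar\mu_{\alpha,k}$ is finite and positive. The profile is then sparse or dense, and Lemma 5.1 gives a sentence with limiting probability strictly between $0$ and $1$. ∎

**Corollary 5.4.** *Let $r\to0$.*

*(a) The zero-one law holds if $n^{-o(1)}\le\lambda=o(\log n)$, and also if $\lambda/\log n\to\infty$.*

*(b) If $\lambda=c\log n$ with $c>0$, the convergence law holds. The zero-one law holds if and only if $1/c\notin\mathcal A$.*

*(c) If $\lambda=(\log n+k\log\log n+t+o(1))/\alpha$ with $\alpha\in\mathcal A$, $k\in\mathbb N$ and $t\in\mathbb R$, the convergence law holds and the zero-one law fails.*

*Proof.* In (a), all $\mu_{\alpha,k}$ tend to $\infty$ in the first case and to $0$ in the second.

In (b), $\mu_{\alpha,k}=n^{1-\alpha c}(c\log n)^k$. This always has a limit in $[0,\infty]$, and the limit is finite and positive exactly when $\alpha c=1$ and $k=0$.

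In (c), $\mu_{\alpha,k}\to\alpha^{-k}e^{-t}$, and every other pair gives the limit $0$ or $\infty$. ∎

For example, the zero-one law fails at $c=1/3$ and at $c=(3+\sqrt5)/2$. It holds at $c=2/3$, at $c=2$, and at every transcendental $c$.

**Corollary 5.5.** *Given a sentence $\varphi$, one can compute a finite set $F\subseteq\{1/\alpha:\alpha\in\mathcal A\}$ such that $\lim\mathbb P(G(n,c\log n/n)\models\varphi)$ is constantly $0$ or constantly $1$ on each component of $(0,\infty)\setminus F$. These values are computable. The value on the unbounded component is the limiting probability of $\varphi$ whenever $\log n/n\ll r\ll1$.*

*Proof.* Theorem 2.2, stacking, and the translation of formulas into automata are all effective. For each local formula $\psi_i$ in the decomposition of $\varphi$, we can therefore decide whether $p_{\psi_i}$ vanishes. If it does, the $i$th basic sentence is a.a.s. false.

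Otherwise we compute the algebraic number $\alpha_i=N-\beta$ from the proof of Lemma 3.2. By Propositions 3.4 and 3.5, the $i$th basic sentence is a.a.s. true if $c\alpha_i<1$, and a.a.s. false if $c\alpha_i>1$. When $\lambda/\log n\to\infty$, it is a.a.s. true if $\alpha_i=0$, and a.a.s. false otherwise. Take $F=\{1/\alpha_i:\alpha_i>0\}$. ∎

## 6. Conclusion and future work

*Thresholds on the circle.* For vanishing radii, the first-order thresholds of $G(n,r)$ are exactly the sparse scales $\lambda\asymp n^{-1/k}$, with $k\ge1$, and the windows
$$\lambda=\frac{\log n+k\log\log n+O(1)}{\alpha},\qquad\alpha\in\mathcal A,\ k\in\mathbb N.$$
Admissible numbers thus take the place that rational exponents have in the Shelah–Spencer theorem. In contrast with binomial graphs, the convergence law holds at every exceptional constant, and each sentence has only finitely many such constants.

*Non-vanishing radii.* Our proof needs $r\to0$, so that the neighbourhoods seen by a sentence do not wrap around the circle. McColm's theorem covers constant $r$. We have not classified the non-constant sequences with a positive limit point. When $r$ approaches a rational number, the error after several turns of the circle introduces a second length scale, which may produce further thresholds.

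*Order and dimension.* If the cyclic order is added to the language, Theorem 2.2 no longer reduces sentences to bounded formulas, since a sentence can compare the positions of distant rare patterns. We leave open which constants are exceptional for that logic. It is also natural to ask which decay rates local first-order properties can have in higher dimensions, where stacking no longer produces a word.
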